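\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{introA}{Theorem~\ref{thm:transmission}}
\newtheorem*{introB}{Theorem~\ref{thm:converse}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}
\newtheorem{assumption}[lemma]{\sc Assumptions}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
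\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Formality transmission over any ring, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Emprin's formality transmission theorem reaches order $n$ provided that $n!$ is invertible in the ground ring. We remove this restriction. Over any commutative ring and to every order, its hypotheses yield a minimal model whose higher operations occur only in orders that are sums of non-invertible primes. They yield formality itself under a torsion condition that is automatic in characteristic zero. We then prove a converse for associative algebras: over any ring, an algebra is dominated by a formal one if and only if its Kaledin class vanishes. In characteristic $p$, this happens exactly when it has a minimal $A_\infty$-model with operations only in arities congruent to $2$ modulo $p$.
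\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative ring. A differential graded (dg) algebra over $R$ is \emph{formal} when quasi-isomorphisms link it to its homology. In characteristic zero, this non-linear property is detected by one homology class, introduced by Kaledin~\cite{Kal07} and studied further in \cite{Lun10,MR19,Emp24}. Formality can therefore pass between algebras along maps that respect only linear structure. For instance, an algebra that is a module retract of a formal algebra is formal: see Milivojevi\'c--Stelzig--Zoller~\cite{MSZ23} for associative algebras, and Manetti and Rossetti~\cite{Man15,MR26} for Lie algebras. Emprin~\cite{Emp26} recently derived these criteria, and many others, from her \emph{formality transmission} theorem.

\medskip
\paragraph{\bf Hypotheses}
As in \cite{Emp26}, $\C$ is a reduced weight-graded dg coproperad or coloured dg cooperad, and $A$ is an $\Omega\C$-algebra with a transferred structure
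\[
\varphi=\varphi_*+\varphi^{(2)}+\varphi^{(3)}+\cdots
\]
on $H=H(A)$. We call $\varphi^{(m+1)}$ the component of \emph{order} $m$. For $A_\infty$-algebras, it is the operation of arity $m+2$.

\medskip
\noindent The algebra is \emph{gauge $n$-formal} if an $\infty$-isotopy removes the components of orders $1,\dots,n$. The case $n=\infty$ is gauge formality. Let $\g^\varphi$ be the deformation complex and $K^n_\varphi$ the $n$th truncation of the Kaledin class $K_\varphi=K_\varphi^\infty$. A filtered chain map $f\colon\g^\varphi\to\h$ to a weight-graded complex induces maps of spectral sequence terms
\[
\theta_k\colon E_k^{k,-1}(\g^\varphi)\longrightarrow E_k^{k,-1}(\h).
\]
By \cite[Theorem~2.20]{Emp26}, if $f_*(K_\varphi^n)=0$ and $\theta_k$ is injective for $2\le k\le n+1$, then $A$ is gauge $n$-formal, \emph{provided that all positive integers up to $n$ are units}. The theorem thus stops at order $p-1$ over $\mathbb F_p$ or $\mathbb Z_p$, and at order one over $\mathbb Z$. An example in characteristic two shows that the proviso cannot simply be deleted \cite[Proposition~3.21]{Emp26}. In this article, we determine what is transmitted without it.

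Let $\Sigma_R\subset\mathbb N$ be the additive monoid generated by the primes that are not units in $R$. We call $A$ \emph{gauge $n$-sparse} if an $\infty$-isotopy removes the components of all orders $m\le n$ outside $\Sigma_R$, and \emph{gauge sparse} in the case $n=\infty$. Over $\mathbb F_p$, $\mathbb Z/p^s$ or $\mathbb Z_p$, only the orders divisible by $p$ then remain.

\begin{introA}[Formality transmission over any ring]
Let $R$ be any commutative ring and let $1\le n\le\infty$. Suppose that $f_*(K^n_\varphi)=0$.
\begin{enumerate}
\item If $n$ is finite and $\theta_k$ is injective for $2\le k\le n+1$, then $K_\varphi^n=0$ and $A$ is gauge $n$-sparse. If $R$ has prime characteristic $p$, injectivity is needed only for $k\not\equiv1\pmod p$.
\item The same holds for $n=\infty$ if $H$ is of finite type over a complete Noetherian local ring, for example over a field or over $\mathbb Z_p$.
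\item If $(k-1)\theta_k$ is injective for $2\le k\le n+1$, then $A$ is gauge $n$-formal. This includes $n=\infty$, with no finiteness assumption.
\end{enumerate}
\end{introA}

\noindent Point~(3) contains both parts of Emprin's theorem. One would like to replace ``sparse'' by ``formal'' in (1) and (2), at least when $f$ comes from an $\infty$-morphism to a formal algebra $B$. The most favourable case is that of \emph{domination}, where this morphism has a retraction as a map of $A$-bimodules. Our second theorem shows that, for associative algebras, nothing beyond the vanishing of the Kaledin class can be concluded even then.

\begin{introB}[Converse to formality transmission]
Let $A$ be an $A_\infty$-algebra over any commutative ring, with transferred structure $\varphi$.
\begin{enumerate}
\item For finite $n$, we have $K_\varphi^n=0$ if and only if $A$ has an $\infty$-morphism to a gauge formal algebra for which $\theta_2,\dots,\theta_{n+1}$ are injective.
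\item We have $K_\varphi=0$ if and only if $A$ is dominated by a gauge formal algebra.
\end{enumerate}
In prime characteristic, these conditions are equivalent to $A$ being gauge $n$-sparse and gauge sparse, respectively.
\end{introB}

\noindent Thus, in characteristic $p$, the algebras dominated by formal ones are exactly those with a minimal model whose operations have arities $2,\,p+2,\,2p+2,\dots$ This converse is algebraic: we do not claim that the dominating algebra is commutative or comes from a space. It does not hold for every operad, see Remark~\ref{rem:unary}.

\medskip
\paragraph{\bf The formal envelope.}
Most of the work lies in the converse. We study the graded algebra $U$ that receives the universal $\infty$-morphism from $(H,\varphi)$. A Poincar\'e--Birkhoff--Witt theorem shows that the bimodule $U/H$ is the sum of a free bimodule and the bimodule corepresenting Hochschild $2$-cocycles. The obstructions to a retraction are therefore Hochschild classes, and they turn out to be governed by $K_\varphi$. More generally, a morphism of bimodules out of $A$ kills $K_\varphi$ if and only if it factors through $U$ (Theorem~\ref{thm:factor}). This statement has content in characteristic zero too.

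\medskip
\paragraph{\bf Formality under domination.}
Let $Y\to X$ be a map of degree prime to $p$ between closed connected oriented manifolds. If $Y$ is formal over $\mathbb F_p$, then \cite[Corollary~3.5]{Emp26} removes the operations of arities $3,\dots,p+1$ from the minimal model of $X$. Corollary~\ref{cor:spaces} removes simultaneously those of all arities not congruent to $2$ modulo $p$.

\medskip
\paragraph{\bf Sharpness.}
Over every ring, the orders at which formality can first fail under domination are exactly the non-invertible integers (Proposition~\ref{prop:orders}). The finite type assumption in Theorem~\ref{thm:transmission}~(2) cannot be omitted (Proposition~\ref{prop:infinite}).

\medskip
\paragraph{\bf Related work.}
We use Emprin's framework and her properadic calculus over arbitrary rings \cite{Emp24,Emp25,Emp26}. Our normal form is obtained by the classical Poincar\'e--Dulac method. In characteristic zero, this is Seidel's argument for the formality of algebras with a pure vector field, see \cite[Section~2]{AS16}. Vanishing of Massey products outside a congruence class also appears in the work of Cirici and Horel~\cite{CH22}, where it comes from Frobenius weights and the modulus divides $p-1$. The use of a retraction to detect obstructions follows \cite{MSZ23,MR26,Emp26}. We know of no earlier converse to these results.

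\medskip
\paragraph{\bf Outline of the paper}
\begin{itemize}
\item[$\centerdot$] Section~\ref{sec:kaledin} recalls Kaledin classes and gives the normal form implied by their vanishing.
\item[$\centerdot$] Section~\ref{sec:transmission} proves formality transmission over any ring.
\item[$\centerdot$] Section~\ref{sec:converse} constructs the formal envelope and proves the converse.
\item[$\centerdot$] Section~\ref{sec:criteria} treats domination of spaces and gives the sharpness examples.
\end{itemize}

\section{Kaledin classes over any ring}\label{sec:kaledin}

This section describes what the vanishing of the Kaledin class implies when no integer is assumed invertible.

\begin{assumption}
We fix a commutative ring $R$ and a reduced weight-graded dg coproperad or coloured dg cooperad $\C$, as in \cite[Section~2]{Emp26}. Every $\Omega\C$-algebra is assumed to admit a transferred structure, and is replaced by it. An algebra is thus a pair $A=(H,\varphi)$, where $H$ has zero differential. Degrees are homological. Unless stated otherwise, $1\le n\le\infty$, with the convention $\F^\infty=0$.
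\end{assumption}

\subsection{Properadic calculus}

The convolution algebra
\[
\g=\g_H=\prod_{k\ge1}\g^{(k)},\qquad \g^{(k)}=\Hom_{\mathbb S}\bigl(\C^{(k)},\End_H\bigr),
\]
is filtered by $\F^j=\prod_{k\ge j}\g^{(k)}$. Its product $\star$ adds weights and its differential $d$ raises the weight by one. A structure on $H$ is an element $\varphi\in\g_{-1}$ with $d\varphi+\varphi\star\varphi=0$. We write $\varphi_*=\varphi^{(1)}$, and $\g^\varphi$ for $\g$ with the differential $d^\varphi=d+[\varphi,-]$. An $\infty$-morphism $g\colon(H,\varphi)\rightsquigarrow(H',\psi)$ has components $g^{(k)}$, $k\ge0$, and satisfies $g\rhd\varphi-\psi\lhd g=dg$. We set
\[
\kappa_\varphi\coloneqq\sum_{k\ge2}(k-1)\varphi^{(k)},\qquad \dot g\coloneqq\sum_{k\ge1}k\,g^{(k)}.
\]

\begin{proposition}[{\cite[Theorem~2.5, Proposition~2.13, Lemmas~2.15, 2.17 and~2.18]{Emp26}}]\label{prop:calculus}
The following hold over any $R$.
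\begin{enumerate}
\item The $\infty$-isotopies $g=1+\xi$, with $\xi\in\g_0$, form a group acting on the structures on $H$, and $g$ is an $\infty$-morphism $\varphi\rightsquigarrow g\cdot\varphi$.
\item An $\infty$-morphism $g\colon(H,\varphi)\rightsquigarrow(H',\psi)$ induces filtered chain maps
\[
\g_H^\varphi\xrightarrow{\ g\,\rhd\,-\ }\bigl(\g^H_{H'},d^g\bigr)\xleftarrow{\ -\,\lhd\,g\ }\g_{H'}^\psi,
\]
where $\g^H_{H'}$ is the convolution complex with inputs in $H$ and outputs in $H'$.
\item We have $g\rhd\kappa_\varphi-\kappa_\psi\lhd g=d^g(\dot g)$.
\end{enumerate}
\end{proposition}

\noindent Point (3) is \cite[Lemma~2.15~(1)]{Emp26} evaluated at $\hbar=1$. If $g$ is an $\infty$-isotopy, both maps in (2) induce the identity on the associated graded, so they are filtered isomorphisms. For $\xi\in\g_0^{(m)}$, the $\infty$-morphism equation in weights at most $m+1$ gives
\begin{equation}\label{eq:action}
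(1+\xi)\cdot\varphi\equiv\varphi-d^{\varphi_*}\xi\pmod{\F^{m+2}}.
\end{equation}
All these operations respect the filtration. Hence an infinite succession of isotopies $1+\xi_m$, with $\xi_m$ of weight $m$, converges weight by weight, as do the resulting structures.

\subsection{Kaledin classes}

Let $\Phi=\sum_k\varphi^{(k)}\hbar^{k-1}$. The \emph{Kaledin class} $K_\varphi$ is the class of the cycle $\partial_\hbar\Phi$ in $\g[\![\hbar]\!]^\Phi$, and $K^n_\varphi$ is its class modulo $\hbar^n$. In particular, $\kappa_\varphi$ is a cycle of $\g^\varphi$.

A \emph{comparison map} is a filtered chain map $f\colon\g^\varphi\to(\h,d')$ to a complete weight-graded complex whose differential strictly raises the filtration. Multiplying the components of $f$ and $d'$ that raise the weight by $j$ by $\hbar^j$ and $\hbar^{j-1}$, respectively, gives a chain map $\g[\![\hbar]\!]^\Phi\to\h[\![\hbar]\!]$. The induced map in homology is denoted by $f_*$.

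\begin{lemma}\label{lem:translate}
Let $f$ be a comparison map.
\begin{enumerate}
\item We have $f_*(K^n_\varphi)=0$ if and only if $f(\kappa_\varphi)\in d'\F^1\h+\F^{n+2}\h$. In particular, $K^n_\varphi=0$ if and only if $\kappa_\varphi\equiv d^\varphi\lambda\pmod{\F^{n+2}}$ for some $\lambda\in\g_0$.
\item A cycle $x\in\F^k\h_{-1}$ has zero class in $E_k^{k,-1}(\h)$ if and only if $x\in d'\F^1\h+\F^{k+1}\h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\hbar$ weight $-1$. The chain map above is then homogeneous of weight $0$, the differentials of weight $1$, and $\partial_\hbar\Phi$ of weight $2$. A primitive may therefore be chosen homogeneous of weight $1$. Setting $\hbar=1$ identifies the homogeneous elements of weight $w$, modulo $\hbar^n$, with $\F^w/\F^{w+n}$. This proves (1).

For (2), put $Z_r^j=\{y\in\F^j\mid d'y\in\F^{j+r}\}$, so that $E_k^k=Z_k^k/(Z_{k-1}^{k+1}+d'Z^1_{k-1})$. If $x=d'y+z$ with $y\in\F^1$ and $z\in\F^{k+1}$, then automatically $y\in Z^1_{k-1}$ and $z\in Z^{k+1}_{k-1}$. The converse is clear.
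\end{proof}

\begin{lemma}\label{lem:transport}
Suppose that $\kappa_\varphi\equiv d^\varphi\lambda\pmod{\F^{n+2}}$, and let $g\colon\varphi\rightsquigarrow\psi$ be an $\infty$-isotopy. Define $\lambda'$ by $\lambda'\lhd g=g\rhd\lambda-\dot g$. Then $\kappa_\psi\equiv d^\psi\lambda'\pmod{\F^{n+2}}$. If $g=1+\xi$ with $\xi$ of weight $m$, then $\lambda'\equiv\lambda-m\xi\pmod{\F^{m+1}}$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:calculus} gives $(\kappa_\psi-d^\psi\lambda')\lhd g=g\rhd(\kappa_\varphi-d^\varphi\lambda)$, and $-\lhd g$ is a filtered isomorphism. For $g=1+\xi$, both $g\rhd-$ and $-\lhd g$ are the identity modulo $\F^{m+1}$, and $\dot g=m\xi$.
\end{proof}

\noindent So the vanishing of $K_\varphi^n$ is invariant under $\infty$-isotopy, and it holds for gauge $n$-formal algebras.

\subsection{The normal form}

\begin{definition}[Sparse algebras]
Let $\Sigma_R$ be the set of finite sums of primes that are not units in $R$, with repetitions allowed and with $0$ included. The algebra $(H,\varphi)$ is \emph{gauge $n$-sparse} if $\varphi$ is $\infty$-isotopic to a structure $\psi$ with $\psi^{(m+1)}=0$ for all $m\le n$ outside $\Sigma_R$. It is \emph{gauge sparse} if this holds for $n=\infty$.
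\end{definition}

\noindent A positive integer outside $\Sigma_R$ is a unit, since a non-unit is a multiple of a non-invertible prime. If $p$ is the only non-invertible prime, then $\Sigma_R=p\mathbb N$.

\begin{theorem}[Normal form]\label{thm:normal}
If $K^n_\varphi=0$, then $(H,\varphi)$ is gauge $n$-sparse. The converse holds if $R$ has prime characteristic.
\end{theorem}

\begin{proof}
Choose $\lambda$ as in Lemma~\ref{lem:translate}. Run through the integers $m\le n$ outside $\Sigma_R$ in increasing order. At each one, apply the isotopy $1+m^{-1}\lambda^{(m)}$ and update $\lambda$ by Lemma~\ref{lem:transport}. This kills $\lambda^{(m)}$ and changes nothing in lower weights. The process converges to an $\infty$-isotopic structure $\psi$ and an element $\lambda$ such that $\kappa_\psi\equiv d^\psi\lambda\pmod{\F^{n+2}}$ and $\lambda^{(m)}=0$ for all $m\le n$ outside $\Sigma_R$.

For such an $m$, the component of weight $m+1$ of this congruence reads
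\[
m\,\psi^{(m+1)}=d\lambda^{(m)}+\sum_{\substack{i+j=m\\ i\ge0,\ j\ge1}}\bigl[\psi^{(i+1)},\lambda^{(j)}\bigr].
\]
Since $\Sigma_R$ is closed under addition, in each summand either $i$ or $j$ lies outside $\Sigma_R$. By induction on $m$, the right-hand side vanishes. As $m$ is a unit, $\psi^{(m+1)}=0$.

Conversely, in characteristic $p$, a structure $\psi$ as in the definition satisfies $m\psi^{(m+1)}=0$ for all $m\le n$. Thus $\kappa_\psi\in\F^{n+2}$, and $K^n_\varphi=0$ by Lemma~\ref{lem:transport}.
\end{proof}

\noindent The remaining orders can be removed in the absence of torsion. Recall that $E_2(\g^\varphi)$ is the homology of $(\g,d^{\varphi_*})$.

\begin{lemma}\label{lem:step}
Let $m\ge1$ and let $\psi\equiv\varphi_*\pmod{\F^{m+1}}$ be $\infty$-isotopic to $\varphi$.
\begin{enumerate}
\item We have $E_{m+1}(\g^\varphi)\cong E_2(\g^\varphi)$.
\item If $K^m_\varphi=0$ and multiplication by $m$ is injective on $E_2^{m+1,-1}(\g^\varphi)$, there is $\xi\in\g_0^{(m)}$ with $(1+\xi)\cdot\psi\equiv\varphi_*\pmod{\F^{m+2}}$.
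\end{enumerate}
\end{lemma}

\begin{proof}
The filtered complexes $\g^\varphi$ and $\g^\psi$ are isomorphic, and $d^\psi-d^{\varphi_*}$ raises the weight by at least $m+1$. Hence $d_2,\dots,d_m$ vanish, which proves (1). The Maurer--Cartan equation in weight $m+2$ shows that $\psi^{(m+1)}$ is a $d^{\varphi_*}$-cycle. The congruence $\kappa_\psi\equiv d^\psi\lambda\pmod{\F^{m+2}}$ gives $m\psi^{(m+1)}=d^{\varphi_*}\lambda^{(m)}$. By injectivity, $\psi^{(m+1)}=d^{\varphi_*}\xi$ for some $\xi\in\g_0^{(m)}$, and \eqref{eq:action} applies.
\end{proof}

\section{Formality transmission over any ring}\label{sec:transmission}

We can now prove the transmission theorem. We say that $H$ is \emph{of finite type} if $H^{\otimes j}$ is finitely generated in each degree, for every number $j$ of outputs occurring in $\C$. For a cooperad, this asks only that $H$ be finitely generated in each degree and colour.

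\begin{theorem}[Formality transmission over any ring]\label{thm:transmission}
Let $f\colon\g^\varphi\to\h$ be a comparison map with $f_*(K^n_\varphi)=0$, and set $\theta_k=E_k^{k,-1}(f)$.
\begin{enumerate}
\item If $n$ is finite and $\theta_k$ is injective for $2\le k\le n+1$, then $K_\varphi^n=0$ and $A$ is gauge $n$-sparse. If $R$ has prime characteristic $p$, injectivity is needed only for $k\not\equiv1\pmod p$.
\item The same holds for $n=\infty$ if $R$ is a complete Noetherian local ring and $H$ is of finite type.
\item If $(k-1)\theta_k$ is injective for $2\le k\le n+1$, then $A$ is gauge $n$-formal. Here $n=\infty$ is allowed.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We show by induction on $m\le n$ that $\kappa_\varphi$ is a boundary modulo $\F^{m+2}$. This is trivial for $m=0$. Suppose that $x=\kappa_\varphi-d^\varphi\lambda$ lies in $\F^{m+1}$. It is a cycle, and $f(x)\in d'\F^1\h+\F^{m+2}\h$ by Lemma~\ref{lem:translate}~(1). Hence $\theta_{m+1}[x]=0$. If $\theta_{m+1}$ is injective, Lemma~\ref{lem:translate}~(2) gives $x\in d^\varphi\g+\F^{m+2}$, as required.

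If $R$ has characteristic $p$ and $p$ divides $m$, this step needs no injectivity. Indeed, gauge $(m-1)$-sparse and gauge $m$-sparse then mean the same thing, so Theorem~\ref{thm:normal} shows that $K^{m-1}_\varphi=0$ implies $K^m_\varphi=0$. In all cases $K^n_\varphi=0$, and Theorem~\ref{thm:normal} applies.

(2) By (1), the sets
\[
\Lambda_m=\{\lambda\in\g_0\mid\kappa_\varphi-d^\varphi\lambda\in\F^{m+2}\}
\]
form a decreasing sequence of non-empty cosets of submodules. Recall that a linearly topologized module is \emph{linearly compact} if every family of closed cosets with the finite intersection property has a common point. Finitely generated modules over $R$ are linearly compact in the discrete topology, and the property passes to products and closed submodules~\cite{Zel53}.

Evaluation on all homogeneous elements of $\C$ and all homogeneous inputs embeds $\g_0$ as a closed submodule of a product of discrete modules $(H^{\otimes j})_q$. So $\g_0$ is linearly compact. Each value of $d^\varphi\lambda$ depends on finitely many values of $\lambda$, so each $\Lambda_m$ is closed. A common point of the $\Lambda_m$ is a primitive of $\kappa_\varphi$. Thus $K_\varphi=0$, and Theorem~\ref{thm:normal} applies.

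(3) The hypothesis implies that $\theta_k$ is injective and that multiplication by $k-1$ is injective on its source. By (1), $K^m_\varphi=0$ for all finite $m\le n$. We apply Lemma~\ref{lem:step} for $m=1,2,\dots$ in turn, starting from $\psi=\varphi$. At each step, point (1) of that lemma supplies the injectivity required in point (2). For $n=\infty$, the successive isotopies converge.
\end{proof}

\begin{corollary}[Transmission along an $\infty$-morphism]\label{cor:morphism}
Let $g\colon(H,\varphi)\rightsquigarrow(H',\psi)$ be an $\infty$-morphism. Suppose that $K^n_\psi=0$, for instance that $\psi$ is gauge $n$-formal. Then $f=g\rhd-$ satisfies $f_*(K_\varphi^n)=0$, so Theorem~\ref{thm:transmission} applies to it. The same holds with $\varphi$ and $\psi$ interchanged and $f=-\lhd g$.
\end{corollary}

\begin{proof}
If $\kappa_\psi\equiv d^\psi\lambda$ modulo $\F^{n+2}$, then $g\rhd\kappa_\varphi\equiv d^g(\lambda\lhd g+\dot g)$ by Proposition~\ref{prop:calculus}. Apply Lemma~\ref{lem:translate}. The other case is symmetric.
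\end{proof}

\begin{remark}
With $\h=0$, point (3) gives the intrinsic formality criterion \cite[Theorem~3.17]{Emp26} over every ring. Outside characteristic zero, that criterion previously required an argument separate from transmission.
\end{remark}

\section{The converse to formality transmission}\label{sec:converse}

Taking $f=\id$ shows that every algebra with $K_\varphi^n=0$ satisfies the hypotheses of Theorem~\ref{thm:transmission}~(1). In this section, we prove that for associative algebras $f$ can even be induced by a morphism to a formal algebra.

From now on, algebras are non-unital $A_\infty$-algebras, and we use the Koszul sign rule. We set $V=sH$ and $T=\bigoplus_{j\ge0}V^{\otimes j}$, with reduced part $\overline T$. The structure consists of degree $-1$ maps $\varphi_j=\varphi^{(j-1)}\colon V^{\otimes j}\to V$, $j\ge2$, whose associated coderivation $\widehat\varphi$ of $T$ squares to zero. The associative product of $H$ is given by $\varphi_2(sa,sb)=(-1)^{|a|}s(ab)$. We write $H^+=R\oplus H$ for its unitalization. The $R$-module $H$ need not be flat.

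\subsection{Bimodules and domination}

An \emph{$A$-bimodule} will mean a minimal $A_\infty$-bimodule in suspended form, see \cite[Section~2]{MSZ23}. It is a graded module $M$ with a square-zero coderivation of degree $-1$ on the $T$-bicomodule $T\otimes M\otimes T$, whose component $M\to M$ is zero. Its binary operations make $s^{-1}M$ an ordinary $H$-bimodule. Bicomodule maps form a complex
\[
\Hom_A(M,N)=\prod_{i\ge0}\ \bigoplus_{a+c=i}\Hom\bigl(V^{\otimes a}\otimes M\otimes V^{\otimes c},N\bigr),
\]
filtered by the weight $i$. Its degree zero cycles are the \emph{$\infty$-morphisms} of bimodules. Among the bicomodule maps $T\to T\otimes M\otimes T$, we consider the subcomplex
\[
\g(M)=\prod_{k\ge1}\Hom\bigl(V^{\otimes(k+1)},M\bigr),
\]
filtered by the weight $k$. All these differentials raise the filtration by at least one. Composition, written by juxtaposition, adds weights and satisfies the Leibniz rule.

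The module $V$ is an $A$-bimodule, with $\g(V)=\g^\varphi$. An $\infty$-morphism $g\colon A\rightsquigarrow B=(H',\psi)$ makes $V'=sH'$ an $A$-bimodule, with $\g(V')=(\g^H_{H'},d^g)$. It induces the $\infty$-morphism of bimodules
\[
g^\ad\in\Hom_A(V,V'),\qquad g^\ad(w\otimes v\otimes w')=g(wvw'),
\]
and $g^\ad x=g\rhd x$ for $x\in\g^\varphi$.

\begin{definition}[Domination]
The algebra $B$ \emph{dominates} $A$ if there are an $\infty$-morphism $g\colon A\rightsquigarrow B$ and an $\infty$-morphism of $A$-bimodules $r$ with $rg^\ad=\id$.
\end{definition}

\noindent It suffices that $rg^\ad$ be the identity in weight zero, since it is then invertible. This is therefore the homotopy retract condition of \cite[Theorem~B]{MSZ23} and \cite[Theorem~3.4]{Emp26}, read on minimal models.

\begin{lemma}\label{lem:retract}
Let $r\in\Hom_A(V',V)_0$ satisfy $rg^\ad=\id$ and $dr\in\F^{n+1}$. Let $j\le n+2$ and $x\in\g^\varphi$. If $g^\ad x$ is a boundary modulo $\F^j$, so is $x$. In particular, the maps $\theta_k$ induced by $g$ are injective for $2\le k\le n+1$.
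\end{lemma}

\begin{proof}
If $g^\ad x\equiv dy$, then $x\equiv r\,dy=d(ry)-(dr)y$ modulo $\F^j$. Since $y\in\F^1$, the last term lies in $\F^{n+2}$. The final claim follows from Lemma~\ref{lem:translate}~(2).
\end{proof}

\subsection{The formal envelope}

For a graded algebra $B$, let $*$ be the convolution product on $\Hom(\overline T,B)$. The $\infty$-morphisms $A\rightsquigarrow B$ are the maps $s\tau$, where $\tau\colon\overline T\to B$ has degree $-1$ and satisfies
\begin{equation}\label{eq:twisting}
\tau\widehat\varphi+\tau*\tau=0,
\end{equation}
see \cite[Chapter~2]{LV12}.

\begin{definition}[Formal envelope]
The \emph{formal envelope} $U$ of $A$ is the quotient of the free non-unital graded algebra on $s^{-1}\overline T$ by the relations \eqref{eq:twisting}, where $\tau=s^{-1}$. It has zero differential and no higher operations. We write $\eta=s\tau\colon A\rightsquigarrow U$ for the universal $\infty$-morphism.
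\end{definition}

\noindent Equivalently, $U$ is the cobar construction of $(\overline T,\widehat\varphi)$ modulo the ideal generated by its boundaries. By the relation in arity two, $a\mapsto\tau(sa)$ extends to a morphism of unital algebras $\iota\colon H^+\to U^+$. Set
\[
W_j=s^{-1}V^{\otimes j},\qquad W=\bigoplus_{j\ge2}W_j,\qquad P=\bigoplus_{\ell\ge0}W^{\otimes\ell}\otimes H^+.
\]

\begin{proposition}[Poincar\'e--Birkhoff--Witt theorem]\label{prop:pbw}
The following map is bijective:
\[
\mu\colon P\longrightarrow U^+,\qquad s^{-1}w_1\otimes\cdots\otimes s^{-1}w_\ell\otimes h\longmapsto\tau(w_1)\cdots\tau(w_\ell)\,\iota(h).
\]
\end{proposition}

\begin{proof}
As in the classical proof, we let $U^+$ act on $P$. We define $t\colon\overline T\to\End(P)$ of degree $-1$. For a word $w$ of length at least two, set $t(w)x=s^{-1}w\otimes x$. For $v=sa\in V$, define $t(v)$ on $W^{\otimes\ell}\otimes H^+$ by induction on $\ell$. On $H^+$, it is left multiplication by $a$. For $x\in W^{\otimes\ell}\otimes H^+$ and $w$ of length at least two, set
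\begin{equation}\label{eq:recursion}
(-1)^{|v|}\,t(v)\,t(w)x=-t\bigl(\widehat\varphi(vw)\bigr)x-\sum_{w=w'w''}(-1)^{|vw'|}\,t(vw')\,t(w'')x,
\end{equation}
where $w'$ and $w''$ are non-empty. On the right-hand side, words of length one act only on $x$. The formula is multilinear, so $t$ is well defined.

Let $\rho=t\widehat\varphi+t*t$, and write $\rho_j$ and $t_j$ for the restrictions to $V^{\otimes j}$. We have $\rho_1=0$ by minimality and $\rho_j=0$ for $j\ge3$ by \eqref{eq:recursion}. Since $\widehat\varphi$ is a square-zero coderivation, the Bianchi identity $\rho*t=t*\rho-\rho\widehat\varphi$ holds. On $V^{\otimes(j+2)}$, with $j\ge2$, it reduces to
\[
\rho_2*t_j=t_j*\rho_2-\rho_2\widehat\varphi.
\]
Thus, if all the operators $\rho_2(v_1v_2)$ annihilate $x$, they annihilate $s^{-1}w\otimes x$ for every $w\in V^{\otimes j}$. They annihilate $H^+$ because $H$ is associative. By induction on $\ell$, we get $\rho_2=0$.

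Hence $t$ satisfies \eqref{eq:twisting} and makes $P$ a left $U^+$-module. We have $\mu(x)\cdot1=x$, so $\mu$ is injective. The relation \eqref{eq:recursion} also holds in $U^+$, with $\tau$ in place of $t$. Induction on $\ell$ then shows that $\mu$ is $U^+$-linear. Its image contains $1$, so it is surjective.
\end{proof}

\noindent We identify $U^+$ with $P$ and regard $H$ as a subalgebra of $U$. The next proposition is the key to the converse.

\begin{proposition}\label{prop:structure}
There is an isomorphism of $H$-bimodules
\[
U/H\cong L\oplus\bigl(H^+\otimes X\otimes H^+\bigr),
\]
where $X$ is a graded $R$-module and $L$ is the image of $\tau(V^{\otimes2})H^+$ in $U/H$. The map $c\colon V^{\otimes2}\to sL$ induced by $\eta$ is the universal Hochschild $2$-cocycle: for every $H$-bimodule $N$, composition with $c$ identifies bimodule maps $L\to N$ with Hochschild cocycles $V^{\otimes2}\to sN$.
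\end{proposition}

\begin{proof}
Give $W_j$ \emph{excess} $j-1$ and $H^+$ excess $0$. Let $P_e\subset P$ be the part of total excess $e$, and let $G_e=P_0\oplus\dots\oplus P_e$. By \eqref{eq:recursion} and induction on $\ell$, the left action of $H$ does not raise the excess. So the $G_e$ are sub-bimodules, with $G_0=H^+$, $U/H=P/G_0$ and $L=G_1/G_0$.

Let $X=\bigoplus_{j\ge3,\,\ell\ge0}W_j\otimes W^{\otimes\ell}$, with part $X_e$ of excess $e\ge2$. We claim that multiplication induces an isomorphism
\begin{equation}\label{eq:free}
H^+\otimes X\otimes H^+\longrightarrow P/G_1.
\end{equation}
It suffices to check this on the associated graded, in each excess $e\ge2$. Write $P_e=P_e'\oplus P_e''$, according to whether the first factor lies in $\bigoplus_{j\ge3}W_j$ or in $W_2$. The source is
\[
(X_e\otimes H^+)\oplus(H\otimes X_e\otimes H^+),
\]
and its first summand maps identically onto $P_e'$. For the second summand, let $w=v_1w''$ have length $j\ge3$, with $v_1\in V$, and suppose that $t(w)x$ has excess $e$. In \eqref{eq:recursion}, the terms in which $w'$ has length at least two lie in $P_e'+G_{e-1}$. The component of $\widehat\varphi(vw)$ of length $j$ contributes to $P_e'$, and its shorter components contribute to $G_{e-1}$. Therefore
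\[
t(v)\,t(v_1w'')x\equiv\pm\,s^{-1}(vv_1)\otimes s^{-1}w''\otimes x\pmod{P_e'+G_{e-1}}.
\]
This regrouping of tensor factors is a bijection $H\otimes X_e\otimes H^+\to P_e''$. Indeed, since $e\ge2$, the first factor of a word of $P_e''$ is followed by another factor in $W$. The associated graded of \eqref{eq:free} is thus triangular with invertible diagonal blocks, which proves the claim. The map \eqref{eq:free} factors through $P/G_0$, so it splits the extension $0\to L\to P/G_0\to P/G_1\to0$.

Finally, $L=W_2\otimes H^+$ as a right module. Right module maps $L\to N$ therefore correspond to arbitrary $2$-cochains. The left action on $L$ is determined by \eqref{eq:twisting} in arity three. Modulo $G_0$, the term $\tau\varphi_3$ disappears, and this relation is the cocycle identity for $c$. A right module map is thus left linear exactly when its cochain is a cocycle.
\end{proof}

\subsection{Factorization through the formal envelope}

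Let $\pi\in\Hom_A(sU,V)$ be the weight zero element given by the projection of $P$ onto $P_0$. It is not a cycle in general, but
\begin{equation}\label{eq:pi}
\pi\eta^\ad=\id,\qquad \pi\dot\eta=0.
\end{equation}
Since $U$ has no higher operations, Proposition~\ref{prop:calculus}~(3) reads
\begin{equation}\label{eq:primitive}
d\dot\eta=\eta^\ad\kappa_\varphi\qquad\text{in }\g(sU).
\end{equation}
Fix an $A$-bimodule $M$, and consider the subcomplex and the map
\[
\K=\{r\in\Hom_A(sU,M)\mid r\eta^\ad=0\},\qquad \varepsilon\colon\K\longrightarrow\g(M),\quad r\longmapsto r\dot\eta.
\]
By \eqref{eq:primitive}, $\varepsilon$ is a chain map. It sends $\F^i$ to $\F^{i+1}$. On both sides, the differential induces a differential $\delta\colon\gr^i\to\gr^{i+1}$, whose cohomology at $\gr^i$ we denote by $\mathcal H^i$.

\begin{lemma}\label{lem:ext}
The map $\mathcal H^i(\K)\to\mathcal H^{i+1}(\g(M))$ induced by $\varepsilon$ is surjective for $i=0$ and bijective for $i\ge1$.
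\end{lemma}

\begin{proof}
The leading term of an element of $\K$ vanishes whenever its module input lies in $V\subset sU$. Conversely, an element $r$ of weight $i$ with this property is the leading term of $r-r\eta^\ad\pi\in\K$. Hence
\[
\gr^i\K=\bigoplus_{a+b=i}\Hom\bigl(V^{\otimes a}\otimes s(U/H)\otimes V^{\otimes b},M\bigr),
\]
and $\delta$ involves only binary operations. Put $N=s^{-1}M$. This is the complex of bimodule maps from the two-sided bar resolution of $U/H$ to $N$. So $\mathcal H^i(\K)=\Ext^i(U/H,N)$, where $\Ext$ is taken in $H^+$-bimodules relative to $R$-split exact sequences~\cite{Hoc56}.

The leading term of $\dot\eta$ is the binary component of $\eta$, whose class modulo $V$ is $c$. Our map is therefore the composite
\[
\Ext^i(U/H,N)\longrightarrow\Ext^i(L,N)\xrightarrow{\ r\,\mapsto\,rc\ }\mathcal H^{i+1}(\g(M)).
\]
The bimodule $H^+\otimes X\otimes H^+$ is relatively projective. By Proposition~\ref{prop:structure}, the first arrow is surjective for $i=0$ and bijective for $i\ge1$.

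The second arrow comes from a chain map defined for every $H$-bimodule $N$ and natural in $N$. Both complexes send $R$-split short exact sequences to exact sequences. For $i=0$, the target is the module of Hochschild $2$-cocycles, and the arrow is bijective by Proposition~\ref{prop:structure}. For $i\ge1$, the target is $\Ext^{i+2}(H^+,N)$, so source and target vanish on relatively injective bimodules. Every $N$ has an $R$-split embedding into the relatively injective bimodule $\Hom(H^+\otimes H^+,N)$. By dimension shifting, the second arrow is bijective for all $i$.
\end{proof}

\begin{theorem}[Factorization]\label{thm:factor}
Let $u\in\Hom_A(V,M)$ be an $\infty$-morphism of bimodules. The following are equivalent.
\begin{enumerate}
\item The comparison map $\g^\varphi\to\g(M)$, $x\mapsto ux$, kills $K^n_\varphi$.
\item There is $r\in\Hom_A(sU,M)_0$ with $r\eta^\ad=u$ and $dr\in\F^{n+1}$.
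\end{enumerate}
In particular, $u$ kills $K_\varphi$ if and only if it factors through $\eta^\ad$ as an $\infty$-morphism of bimodules.
\end{theorem}

\begin{proof}
If (2) holds, then $u\kappa_\varphi=r\,d\dot\eta\equiv d(r\dot\eta)\pmod{\F^{n+2}}$ by \eqref{eq:primitive}. This is (1), by Lemma~\ref{lem:translate}.

Assume (1). For finite $i$ with $0\le i\le n$, we construct degree zero elements $r_i\in\Hom_A(sU,M)$ and $y_i\in\F^{i+1}\g(M)$ such that
\[
r_i\eta^\ad=u,\qquad dr_i\in\F^{i+1},\qquad \varepsilon(dr_i)\equiv dy_i\pmod{\F^{n+2}}.
\]
The first condition ensures that $dr_i\in\K$, because $u$ and $\eta^\ad$ are cycles. Start with $r_0=u\pi$. By \eqref{eq:pi} and \eqref{eq:primitive},
\[
\varepsilon(dr_0)=d(r_0\dot\eta)-r_0\,d\dot\eta=-u\kappa_\varphi,
\]
so (1) provides $y_0$.

Suppose that $r_i$ and $y_i$ are constructed, with $i<n$. Let $\omega\in\gr^{i+1}\K$ and $\bar y\in\gr^{i+1}\g(M)$ be the classes of $dr_i$ and $y_i$. Then $\delta\omega=0$, and $\varepsilon\omega=\delta\bar y$ because $i+2<n+2$. By the injectivity in Lemma~\ref{lem:ext}, $\omega=\delta\bar\zeta$ for some $\bar\zeta\in\gr^i\K$. The element $\bar y-\varepsilon\bar\zeta$ is then a $\delta$-cycle. By the surjectivity in the same lemma, we can add a $\delta$-cycle to $\bar\zeta$ so that
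\[
\bar y-\varepsilon\bar\zeta=\delta\bar\nu\qquad\text{for some }\bar\nu\in\gr^i\g(M),
\]
where $\bar\nu=0$ if $i=0$. Choose lifts $\zeta\in\F^i\K$ and $\nu\in\F^i\g(M)$, of degrees $0$ and $1$, and set
\[
r_{i+1}=r_i-\zeta,\qquad y_{i+1}=y_i-\varepsilon\zeta-d\nu.
\]
Then $r_{i+1}\eta^\ad=u$, both $dr_{i+1}$ and $y_{i+1}$ lie in $\F^{i+2}$, and the congruence persists because $\varepsilon$ is a chain map. For finite $n$, take $r=r_n$. For $n=\infty$, the $r_i$ converge, since $r_{i+1}-r_i\in\F^i$, and we take their limit.
\end{proof}

\subsection{The converse}

\begin{theorem}[Converse to formality transmission]\label{thm:converse}
Let $A=(H,\varphi)$ be an $A_\infty$-algebra over any commutative ring.
\begin{enumerate}
\item For finite $n$, we have $K_\varphi^n=0$ if and only if $A$ has an $\infty$-morphism to a gauge formal algebra for which $\theta_2,\dots,\theta_{n+1}$ are injective.
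\item We have $K_\varphi=0$ if and only if $A$ is dominated by a gauge formal algebra.
\end{enumerate}
In both cases, one can take the formal envelope. In prime characteristic, these conditions are equivalent to $A$ being gauge $n$-sparse and gauge sparse, respectively.
\end{theorem}

\begin{proof}
If $K^n_\varphi=0$, Theorem~\ref{thm:factor} with $u=\id_V$ gives $r$ such that $r\eta^\ad=\id$ and $dr\in\F^{n+1}$. For $n=\infty$, this says that $U$ dominates $A$. For finite $n$, Lemma~\ref{lem:retract} gives the injectivity.

Conversely, let $g$ be an $\infty$-morphism from $A$ to a gauge formal algebra. By Corollary~\ref{cor:morphism}, $g^\ad\kappa_\varphi$ is a boundary. We conclude by Theorem~\ref{thm:transmission}~(1) in the first case, and by Lemma~\ref{lem:retract} with $j=n=\infty$ in the second. The last assertion is Theorem~\ref{thm:normal}.
\end{proof}

\noindent In the simply connected case, the dominating algebra can be taken finite.

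\begin{corollary}\label{cor:finite}
Suppose that $K_\varphi=0$, and that $H$ is finitely generated over $R$ and concentrated in cohomological degrees $2,\dots,D$. Then $A$ is dominated by a graded algebra with the same two properties, which is $R$-free if $H$ is.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:pbw}, $U$ lies in cohomological degrees at least $2$, is finitely generated in each degree, and is free if $H$ is. Let $I$ be its ideal of elements of cohomological degree greater than $D$. The module $T\otimes sI\otimes T$ lies in cohomological degrees at least $D$, where $V$ is zero. So the retraction vanishes on it, and $U/I$ dominates $A$.
\end{proof}

\begin{remark}\label{rem:unary}
Theorem~\ref{thm:converse}~(2) fails for some cooperads. If $\C$ is concentrated in arity one, a module retraction is a retraction of algebras, and gauge formality passes to retracts over any ring. Yet over $\mathbb F_p$, a minimal multicomplex whose only non-zero component is $\varphi^{(p+1)}$ has $K_\varphi=0$ and is not gauge formal.
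\end{remark}

\section{Formality criteria and sharpness}\label{sec:criteria}

We apply the preceding results to domination, and then show that the restrictions left in Theorem~\ref{thm:transmission} are necessary.

\subsection{Formality under domination}

\begin{corollary}\label{cor:domination}
Suppose that $B=(H',\psi)$ dominates $A=(H,\varphi)$ and that $K^n_\psi=0$. Then $K^n_\varphi=0$ and $A$ is gauge $n$-sparse. If, in addition, $E_2^{k,-1}(\g^\varphi)$ has no $(k-1)$-torsion for $2\le k\le n+1$, then $A$ is gauge $n$-formal. No finiteness is required when $n=\infty$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:morphism} and Lemma~\ref{lem:retract} give $K_\varphi^n=0$. Then apply Theorem~\ref{thm:normal}, or Lemma~\ref{lem:step} successively.
\end{proof}

\begin{corollary}[Poincar\'e duality spaces]\label{cor:spaces}
Let $Y\to X$ be a map of spaces having the homotopy types of finite CW complexes and finitely generated projective $R$-cohomology. Suppose that $X$ is an $R$-oriented Poincar\'e duality space whose fundamental class lifts to $H_*(Y;R)$. If $C^*(Y;R)$ is gauge formal, then $C^*(X;R)$ is gauge sparse. Over $\mathbb F_p$, it suffices that $C^*(Y;\mathbb F_p)$ be gauge sparse.
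\end{corollary}

\begin{proof}
Cap product and Poincar\'e duality give a bimodule retraction of $C^*(X;R)\to C^*(Y;R)$ on minimal models. It is constructed in the proof of \cite[Corollary~3.5]{Emp26}, without inverting any integer. Apply Corollary~\ref{cor:domination} and Theorem~\ref{thm:normal}.
\end{proof}

\begin{remark}[Mapping degrees]
Let $X$ and $Y$ be closed connected oriented manifolds of the same dimension. Suppose that, over $\mathbb F_p$, the manifold $Y$ is gauge $m$-formal, while $X$ is gauge $(m-1)$-formal but not gauge $m$-formal. If $p\nmid m$, then every map $Y\to X$ has degree divisible by $p$. Otherwise, the retraction above and Corollary~\ref{cor:domination} would kill the $m$th truncated Kaledin class of $X$, contradicting Lemma~\ref{lem:step}. The corresponding statement in \cite{Emp26} requires $m<p$.
\end{remark}

\subsection{Sharpness}

In the two examples below, multilinear maps vanish on all basis tensors not listed. The outputs of the operations never occur among their inputs, so the $A_\infty$-relations hold trivially.

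\begin{proposition}\label{prop:orders}
For any commutative ring $R$ and any $m\ge1$, the following are equivalent.
\begin{enumerate}
\item The integer $m$ is a unit in $R$.
\item Every gauge $(m-1)$-formal $A_\infty$-algebra over $R$ that is dominated by a gauge formal algebra is gauge $m$-formal.
\end{enumerate}
If $m$ is not a unit, there is a counterexample to \textup{(2)} that is free of rank three and dominated by a graded algebra that is free of finite rank.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:converse} and Lemma~\ref{lem:step} show that (1) implies (2). Suppose that $m$ is not a unit. Let $V$ be free on $x,z,y$, of degrees $-2$, $-2m-2$ and $-2m-5$, and set
\[
\varphi_2(x,z)=my,\qquad \varphi_{m+2}(x,\dots,x)=y.
\]
This structure is gauge $(m-1)$-formal. The cochain $\lambda$ of arity $m+1$ with $\lambda(x,\dots,x)=z$ satisfies $[\varphi,\lambda]=m\varphi_{m+2}=\kappa_\varphi$. Corollary~\ref{cor:finite} therefore provides the dominating algebra.

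Reduce modulo a maximal ideal containing $m$. Then $\varphi_2$ vanishes and $\varphi_{m+2}$ does not. An $\infty$-isotopy preserves the non-zero operation of lowest arity, so the reduction is not gauge $m$-formal. Hence neither is $\varphi$.
\end{proof}

\noindent In particular, the implication of \cite[Theorem~2.20~(2)]{Emp26} is valid for all algebras over a given ring $R$ if and only if $n!\in R^\times$.

\begin{proposition}\label{prop:infinite}
Over any field of characteristic $p>0$, there are an $A_\infty$-algebra $(H,\varphi)$ and a comparison map $f$ such that $f_*(K_\varphi)=0$ and every $\theta_k$ is injective, but $K_\varphi\ne0$. This algebra is gauge $n$-sparse for every finite $n$ and is not gauge sparse.
\end{proposition}

\begin{proof}
Let $V$ have a basis consisting of $a,z_j,t_j$ in degree $0$ and $y_j$ in degree $-1$, for $j\ge1$. Put $w_j=t_j^{\otimes(pj+1)}$ and
\[
\varphi(z_j,w_j)=\varphi(a,a,w_j)=y_j.
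\]
These operations have orders $pj$ and $pj+1$, so the only non-zero values of $\kappa_\varphi$ are $\kappa_\varphi(a,a,w_j)=y_j$. Enlarge $V$ to $V'$ by one basis vector $z$ of degree $0$, with $\varphi(z,w_j)=y_j$ for all $j$. Let $g$ be the strict inclusion and let $f=g\rhd-$.

The cochain $(a,a)\mapsto z$ is a primitive of $f(\kappa_\varphi)$ in $\g(V')$, so $f_*(K_\varphi)=0$. For $J\ge1$, let $r_J\colon V'\to V$ be the linear retraction with $r_J(z)=z_1+\dots+z_J$. Then $dr_J$ is non-zero only on the inputs $(z,w_j)$ with $j>J$, so $dr_J\in\F^{J+1}$. By Lemma~\ref{lem:retract}, every $\theta_k$ is injective.

Suppose that $\kappa_\varphi=\varphi\star\lambda-\lambda\star\varphi$, and take the coefficient of $y_j$ on the input $(a,a,w_j)$. The term $\lambda\star\varphi$ contributes nothing, since $\varphi$ vanishes on every proper subword. In $\varphi\star\lambda$, the only contribution comes from $\varphi(\lambda(a,a),w_j)$. So $z_j$ has coefficient $1$ in $\lambda(a,a)$ for every $j$, which is impossible for an element of $V$. The last sentence of the statement follows from Theorems~\ref{thm:transmission}~(1) and~\ref{thm:normal}.
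\end{proof}

\end{document}
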